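\documentclass[10pt,onecolumn,pre,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\begin{document}

\title{Cubic-Spin Spin Glass on the Cubic Lattice:\\
Proof of Nematic Order in $d\geq 3$ and of Axis Locking under an Axial Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nematic order and field-aligned phases of the $n$-component cubic-spin spin glass have been found numerically on hierarchical lattices. Here nematic long-range order is proved at low positive temperature on the hypercubic lattice itself, for all $n\geq3$ and $d\geq3$. The nearest-neighbor couplings are independent, with any bounded, continuous, positive density, the symmetric Gaussian included. Two spins at any separation share an axis with probability $1-O(T^{1/3})$, and the Gibbs state is almost surely not unique. Under any fixed uniform axial field, the fraction of spins off the field axis is $O(T^{1/2}|\ln T|)$. On every graph and for all couplings, the zero-field nematic correlation is at least the spin-glass correlation, with equality for $n=2$. The ordering is entropic. The proof uses a two-replica form of the model, a determinant bound, and a local modification of the couplings.
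\end{abstract}
\maketitle

\section{Cubic-Spin Spin Glass: From Hierarchical Lattices to the Cubic Lattice}

A magnet with competing random bonds can select a common spin axis without selecting a direction along it. Such nematic order was found for Heisenberg spins by Tunca and Berker \cite{Tunca}, and for cubic spins with $n\geq3$ components by Artun, Sarman, and Berker \cite{Artun}. The latter authors then obtained the phase diagrams for $n=2,3$ under uniform fields \cite{Fields}. These are numerical renormalization-group results on hierarchical lattices. For the cubic lattice they amount to the Migdal-Kadanoff approximation, whose error is not controlled.

Rigorous results on spin-glass ordering have a similar limitation. Collet and Eckmann \cite{CE} proved Ising spin-glass order on hierarchical lattices with very many branches, and Pei \cite{Pei} recently reached the three-dimensional Migdal-Kadanoff lattice. The corresponding question on $\mathbb Z^3$ is open \cite{Pei}. We know of no earlier proof of long-range order in the cubic-spin model with symmetric random couplings on a Euclidean lattice.

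This article proves nematic order on $\mathbb Z^d$ for all $d\geq3$ and $n\geq3$ (Theorem 1), and alignment with the axis of an axial field (Theorem 2). No symmetry or bias of the couplings is assumed. Thus the results cover the $\pm J$ distribution, at any antiferromagnetic concentration $p$, once its two peaks are given an arbitrarily small Gaussian width. They do not cover the unbroadened $\pm J$ distribution.

In outline, two spin axes can be rewritten as two Ising replicas, and spins on the remaining axes act as vacancies shared by the replicas. A site whose local field nearly vanishes can become such a vacancy. This gives an entropic advantage to configurations in which the replicas agree. Such sites have density of order $T$. In a block of side $L$, a wall between two axes therefore costs about $TL^{d-1}$, while the error in our estimate is about $T^2L^d$. For $d\geq3$ there is a scale on which the cost is large and exceeds the error.

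The mechanism is a form of order by disorder \cite{Villain}. Entropic order in diluted Ising spin glasses was studied in Ref.~\cite{Angelini}, and the suppression of droplets by a coupling between replicas was discussed within droplet theory in Ref.~\cite{Drossel}. The information-theoretic step in Lemma 1 follows Eldan \cite{Eldan} and El Alaoui and Montanari \cite{EAM}. Lemma 4 uses the ideas of strengthening satisfied bonds \cite{NS} and of local modification \cite{AG}.

\section{Model and Method}

Each site carries a spin $s_i\in\{\pm u_1,\dots,\pm u_n\}$, where the $u_a$ are orthonormal. We write $a_i\in\{1,\dots,n\}$ for its axis. With $\beta=1/T$, the Boltzmann weight is $e^{\beta W_J(s)}$, where
\begin{equation}
W_J(s)=\sum_{\langle ij\rangle}J_{ij}\,s_i\cdot s_j+H\sum_i s_i\cdot u_n .
\end{equation}
The sites form a cube $\Lambda\subset\mathbb Z^d$ with free or periodic boundaries. The couplings are independent, with a density $\rho$ that is continuous, strictly positive on $\mathbb R$, and bounded by $\rho_\infty$.

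Thermal averages are written $\langle\cdot\rangle$, disorder averages $\E$, and joint probabilities of couplings and spins $\Prob$. A bond is \emph{cut} if its spins have different axes. We put $\nu=n(n-1)/2$ and $K=\ln 2n$, and take $T\leq1$. Constants $c,C>0$ may change from line to line and never depend on $T$ or $\Lambda$.

\subsection{Two axes as two replicas}

Fix $a<b$, and let $A$ be the set of sites with axis $a$ or $b$. On $A$, write
\begin{equation}\label{rep}
s_i=\tfrac12(\sigma_i+\tau_i)\,u_b+\tfrac12(\sigma_i-\tau_i)\,u_a,\qquad \sigma_i,\tau_i=\pm1 .
\end{equation}
Call a weight $V(s)$ \emph{$(a,b)$-paired} if it is a finite sum $\sum_\lambda f_\lambda(\sigma)f_\lambda(\tau)$ with $f_\lambda\geq0$. The functions $f_\lambda$ may depend on $A$ and on the spins outside $A$. Call $V$ \emph{paired} if this holds for all $a<b$. Let $\alpha$ denote the triple consisting of $A$, the spins outside $A$, and $\lambda$. Under the normalized weight, \emph{$\sigma$ and $\tau$ are independent and identically distributed given $\alpha$}.

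Products of paired weights are paired. For a bond $e=\langle ij\rangle$, put $X_e(\sigma)=\sigma_i\sigma_j$ if $i,j\in A$. Otherwise put $X_e=s_i\cdot s_j$, which is determined by $\alpha$. Then
\begin{equation}\label{X}
s_i\cdot s_j=\tfrac12[X_e(\sigma)+X_e(\tau)],
\end{equation}
so every bond factor is paired, whatever the sign of its coupling. The axial-field factor is paired by Eq.~(\ref{rep}). So is the indicator of $a_i=n$, since
\begin{equation}\label{delta}
\mathbf 1(\sigma_i=\tau_i)=\sum_{\eta=\pm1}\mathbf 1(\sigma_i=\eta)\,\mathbf 1(\tau_i=\eta).
\end{equation}

\subsection{A determinant bound on cut bonds}

\begin{lemma}
Let $E$ be a set of bonds, and $N_E$ the number of cut bonds in it. Let $\mu$ be the probability measure proportional to $V(s)\exp(\beta\sum_{\langle ij\rangle\in E}J_{ij}s_i\cdot s_j)$, where $V$ is paired and does not depend on the couplings in $E$. Averaging over these couplings only,
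\begin{align}
\E\,\mu(N_E)&\leq 2\nu\rho_\infty T\,|E|,\label{one}\\
\E\big[\mu(e^{-KN_E})^{-1/\nu}\big]&\leq(1+4K\rho_\infty T)^{|E|}.\label{many}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $X,X'$ be independent copies of a finitely supported random vector with covariance $\Sigma$. We show that
\begin{equation}\label{info}
\text{the mean of } e^{-K|X-X'|^2/4}\text{ is at least }\det(I+K\Sigma)^{-1}.
\end{equation}
Let $Y$ be $X$ plus independent Gaussian noise of covariance $I/K$. Let $Q$ be the law of two copies of $X$ drawn independently given $Y$. The relative entropy of $Q$ with respect to the product law is the mutual information between the two copies. It is at most that between $X$ and $Y$, which is at most $\frac12\ln\det(I+K\Sigma)$ by the Gaussian maximum-entropy bound. Comparing the conditional mean of $X$ with its best linear estimator gives
\[
Q(|X-X'|^2)\leq2\,\mathrm{tr}[\Sigma(I+K\Sigma)^{-1}]\leq(2/K)\ln\det(I+K\Sigma).
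\]
The Gibbs variational inequality with trial law $Q$ now gives (\ref{info}).

\emph{Step 2.} Fix $a<b$. In this step only $(a,b)$-pairing is used. The number of bonds in $E$ joining axes $a$ and $b$ is
\[
N_{ab}=\tfrac14\sum_{e\in E}[X_e(\sigma)-X_e(\tau)]^2 .
\]
Let $\Sigma_\alpha$ be the covariance of $(X_e(\sigma))_{e\in E}$ given $\alpha$, and $\bar\Sigma$ its average over $\alpha$. By (\ref{info}), Jensen's inequality, and the concavity of $\ln\det$,
\[
\mu(e^{-KN_{ab}})^{-1}\leq\det(I+K\bar\Sigma).
\]

Let $F$ be the logarithm of the partition function, as a function of the couplings in $E$. Its Hessian is $\beta^2$ times the covariance of the variables (\ref{X}). This covariance dominates the mean conditional covariance $\bar\Sigma/2$. Hence $\bar\Sigma\preceq2T^2\nabla^2F$, and
\[
\det(I+K\bar\Sigma)\leq\sum_{S\subset E}(2KT^2)^{|S|}\det\nabla_S^2F .
\]
Fix the couplings outside $S$. Since $F$ is convex, $\nabla_SF$ is injective on the set where $\nabla^2_SF$ is nonsingular. Its values lie in $[-\beta,\beta]^S$. A change of variables therefore gives $\E\det\nabla_S^2F\leq(2\beta\rho_\infty)^{|S|}$. Thus
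\begin{equation}\label{pair}
\E\big[\mu(e^{-KN_{ab}})^{-1}\big]\leq(1+4K\rho_\infty T)^{|E|}.
\end{equation}
Also $\mu(N_{ab})=\frac12\mathrm{tr}\,\bar\Sigma\leq T^2\,\mathrm{tr}\,\nabla^2F$. The case $|S|=1$, summed over $a<b$, gives (\ref{one}).

\emph{Step 3.} Order the pairs $a<b$ lexicographically. Let $\mu_{ab}$ be $\mu$ reweighted by $e^{-KN_{a'b'}}$ for all pairs preceding $(a,b)$. This reweighting is $(a,b)$-paired. Indeed, it depends on $\sigma,\tau$ only through bonds joining a site $i\in A$ to a site on an axis $a'\neq a,b$. If $a'<a$ or $a'>b$, such a bond has the same factor for $a_i=a$ as for $a_i=b$. If $a<a'<b$, its factor is $e^{-K}+(1-e^{-K})\mathbf 1(\sigma_i=\tau_i)$, which is paired by (\ref{delta}). Finally,
\[
\mu(e^{-KN_E})=\prod_{a<b}\mu_{ab}(e^{-KN_{ab}}).
\]
H\"older's inequality and (\ref{pair}) give (\ref{many}).
\end{proof}

\section{Results: Spin-Glass Order Implies Nematic Order on Every Lattice}

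The nematic correlation is
\[
G_{ij}=\frac{n\langle\mathbf 1(a_i=a_j)\rangle-1}{n-1}.
\]
It equals $0$ for independent uniform axes and $1$ for a common axis.

\begin{proposition}
At $H=0$, on every finite graph and for all real couplings, $G_{ij}\geq\langle s_i\cdot s_j\rangle^2$ for $n\geq2$. Equality holds for $n=2$.
\end{proposition}

\begin{proof}
Take $(a,b)=(1,2)$, and let $\chi$ be the indicator that $i,j\in A$. Permutations and reflections of the axes give
\[
\langle\chi\sigma_i\sigma_j\tau_i\tau_j\rangle=\tfrac2nG_{ij},\qquad
\langle\chi\sigma_i\sigma_j\rangle=\tfrac2n\langle s_i\cdot s_j\rangle,\qquad
\langle\chi\rangle\leq\tfrac2n .
\]
By conditional independence, the first quantity is the average over $\alpha$ of $\chi\langle\sigma_i\sigma_j\rangle_\alpha^2$. By Cauchy-Schwarz it is at least $\langle\chi\sigma_i\sigma_j\rangle^2/\langle\chi\rangle$. For $n=2$, $\alpha$ is trivial and $\chi=1$.
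\end{proof}

Thus spin-glass order never occurs without nematic order, for $\pm J$ couplings as well. For $n=2$ the model consists of two independent Ising systems with couplings $J_{ij}/2$, as in Suzuki's factorization of the four-state clock model \cite{Suzuki}. Its nematic order is then exactly Ising spin-glass order. The argument that follows needs a third axis.

\section{Results: Tied Sites Give Axis Walls an Entropic Cost}

\subsection{The entropy of one site}

The local field at $i$ is $h_i=\beta(\sum_kJ_{ik}s_k+Hu_n)$. Summing over $s_i$ produces a factor $\Phi(h_i)$, which we compare with a factor $\Psi(h_i)$:
\[
\Phi(h)=\sum_{a=1}^n2\cosh h^a,\qquad
\ln\Psi(h)=2^{-n}\!\!\sum_{\xi\in\{\pm1\}^n}\!\!\ln[2\cosh(\xi\cdot h)+2n-2].
\]
Put $\kappa=\ln(\Psi/\Phi)$.

The weight $\Psi(h_i)$ is paired. Indeed, for $k\in A$, $\xi\cdot s_k$ equals $\xi_b\sigma_k$ if $\xi_a=\xi_b$, and $\xi_b\tau_k$ otherwise. The field acts as one more neighbor with fixed spin $u_n$. Hence $\ln\Psi(h_i)$ is a function of $\sigma$ plus the same function of $\tau$.

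\begin{lemma}
Let $n\geq3$. There are constants $\kappa_0,h_0>0$ such that:

(a) $\kappa\geq0$, and $\kappa(h)=0$ if $h$ has at most one nonzero component.

(b) If $|h^b|=\sum_{a\neq b}|h^a|+g$ for some $b$ and some $g\geq0$, then $\kappa(h)\leq K$.

(c) Suppose in addition that $g\leq1$, that some $h^a$ with $a\neq b$ is nonzero, and that all such nonzero components have modulus at least $h_0$. Then $\kappa(h)\geq\kappa_0$.
\end{lemma}

\begin{proof}
(a) Use
\[
2\cosh h^1+2\cosh h^2=4\cosh\tfrac{h^1+h^2}2\cosh\tfrac{h^1-h^2}2 .
\]
Cauchy-Schwarz then gives $\Phi(h)^2\leq\prod_\pm\Phi(h^1\pm h^2,0,h^3,\dots,h^n)$. Repeating this with components $3,\dots,n$ gives $\Phi\leq\Psi$. The second statement follows from the definitions.

(b) By symmetry take $h^b\geq0$ and average only over $\xi$ with $\xi_b=1$. Then $\xi\cdot h\geq0$, and its average is $h^b$. Since $2\cosh t+2n-2\leq2ne^t$ for $t\geq0$, we get $\Psi\leq2ne^{h^b}\leq2n\Phi$.

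(c) Let $m$ be the number of nonzero components other than $h^b$, and put $y=e^{-g}\in[e^{-1},1]$. A fraction $2^{-m}$ of the $\xi$ have $\xi\cdot h=g$. For the others use $2\cosh t\geq e^t$. This gives
\[
e^{-h^b}\Psi\geq\big[(1+y)^2+(2n-4)y\big]^{2^{-m}},\qquad
e^{-h^b}\Phi\leq1+y\,\mathbf 1(m=1)+2ne^{-h_0}.
\]
Since $2n-4>0$ and $1\leq m<n$, the ratio exceeds $1$ uniformly when $h_0$ is large.
\end{proof}

Call a site $i$ \emph{tied} if, for some neighbor $i^*$,
\begin{equation}\label{tied}
0\leq|J_{ii^*}|-\sum_{k\neq i^*}|J_{ik}|-|H|\leq T .
\end{equation}
This has probability at most $CT$. At a tied site, Lemma 2(b) applies to every configuration, with $b$ the axis of $i^*$. Call $i$ \emph{active} if it is tied and $\kappa(h_i)\geq\kappa_0$. Let $\mathcal A(R)$ be the number of active sites in $R$.

From here until Sec.~VI, $H=0$. Tied sites, and the centers of the balls used below, are taken far enough inside $\Lambda$ that the neighborhoods involved lie in $\Lambda$.

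\begin{lemma}
There is $\theta>0$ such that $\E\langle e^{\theta\mathcal A(R)}\rangle\leq e^{CT^2|R|}$ for every set $R$.
\end{lemma}

\begin{proof}
By H\"older's inequality, at the price of dividing $\theta$ by $3^d$, we may assume that $R$ lies in one residue class modulo $3$. Condition on the couplings incident to $R$. They determine the set $\mathcal T\subset R$ of tied sites.

Sum over the spins in $\mathcal T$, and replace each resulting factor $\Phi(h_i)$ by $\Psi(h_i)$. This defines a measure $\mu'$ with a paired weight on the remaining spins. With $\mathcal K=\sum_{i\in\mathcal T}\kappa(h_i)$,
\begin{equation}\label{tilt}
\langle e^{\mathcal K}\rangle=\mu'(e^{-\mathcal K})^{-1}.
\end{equation}

The \emph{shell} of $i$ is the set of sites at sup-distance $1$ from $i$. It is connected and contains the neighbors of $i$. The shells of the sites of $R$ are disjoint and avoid $R$. Let $E$ consist of the bonds inside the shells of $\mathcal T$. If a shell has no cut bond, then $\kappa(h_i)=0$. Thus $\mathcal K\leq KN_E$ by Lemma 2.

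Jensen's inequality gives
\[
\langle e^{\kappa_0\mathcal A(R)/\nu}\rangle\leq\langle e^{\mathcal K}\rangle^{1/\nu}\leq\mu'(e^{-KN_E})^{-1/\nu}.
\]
We have not conditioned on the couplings in $E$. By (\ref{many}), the conditional expectation is therefore at most $(1+CT)^{|\mathcal T|}$. The sites of $R$ are tied independently, each with probability at most $CT$. The full expectation is thus at most $(1+CT^2)^{|R|}$.
\end{proof}

\subsection{Walls must contain active sites}

A wall could avoid the tied sites. We next show that this is unlikely.

Let $D_r(z)$ be the ball of radius $r$ about $z$ in lattice distance. Fix $M\geq1$, on which constants may now depend. Call a site $z$
\begin{itemize}
\item \emph{regular} if $1/M\leq|J_e|\leq M$ for every bond inside $D_3(z)$;
\item \emph{pure} if all spins in $D_2(z)$ have the same axis;
\item a \emph{front} if it is regular and pure, and some site of $D_3(z)$ is \emph{foreign}, meaning that its axis differs from $a_z$.
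\end{itemize}

\begin{lemma}
Let $\beta\geq Mh_0$, and let the balls $D_3(z)$, $z\in U$, be disjoint. Then
\[
\Prob(\text{every $z\in U$ is a front})\leq(C\beta)^{|U|}\,
\Prob(\text{every $D_2(z)$, $z\in U$, contains an active site}).
\]
\end{lemma}

\begin{proof}
Fix a spin configuration $s$ and a front $z$. We change the couplings inside $D_3(z)$ and leave $s$ unchanged.

\emph{Choice of site.} Suppose first that a foreign site $j\in D_3(z)$ lies on a coordinate line through $z$. Let $i$ be its neighbor in $D_2(z)$. Otherwise, take any foreign site of $D_3(z)$, and let $i$ be a neighbor of it in $D_2(z)$ that is off these lines. Such a neighbor exists because the foreign site is at distance $3$ and is itself off these lines.

In both cases $D'=D_2(z)\setminus\{i\}$ is connected. Let $i^*$ be a neighbor of $i$ in $D_1(z)$. Let $\mathcal N$ consist of the other neighbors of $i$, omitting $j$ in the first case. Each $k\in\mathcal N$ has a neighbor $k'\in D'$. To check this, note that up to symmetry $i-z$ is $(2,0,0,\dots)$ or $(1,1,0,\dots)$.

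\emph{New couplings.} Write $s_k=\eta_ku_{a_z}$ on $D_2(z)$. Define $J'$ by three operations.
\begin{enumerate}
\item Add $8dM\eta_k\eta_l$ to every coupling $J_{kl}$ inside $D'$.
\item For $k\in\mathcal N$, add $\delta_k=\pm2M$ to $J_{ik}$, and add $-\eta_i\eta_{k'}\delta_k$ to $J_{kk'}$.
\item With $g=(J_{ii^*}+M)/2M\in[0,1]$, set
\[
J'_{ii^*}=\eta_i\eta_{i^*}\Big[\sum_{k\neq i^*}|J'_{ik}|+Tg\Big].
\]
\end{enumerate}
For $k\in\mathcal N$, $J'_{ik}$ has the sign of $\delta_k$ and modulus at least $M$. Choose these signs so that $J'_{ik}s_k\cdot s_i<0$ whenever $a_k=a_z$, and so that, on each foreign axis, the vectors $J'_{ik}s_k$ all point the same way. This is possible because the only prescribed vector among them is $J_{ij}s_j$, and $j$ is foreign.

Now $i$ is tied, and $h_i\cdot s_i=\sum_{a\neq a_z}|h_i^a|+g$. Each foreign axis present contributes a component of modulus at least $\beta/M$. By Lemma 2(c), $i$ is active.

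\emph{Comparison of Gibbs probabilities.} For any configuration $t$, define $\phi(t)$ by replacing $t_i$ with $\eta_i\eta_{i^*}t_{i^*}$. By (\ref{tied}), this choice maximizes $t_i\cdot h_i$ for the couplings $J'$. Thus $W_{J'}(t)\leq W_{J'}(\phi(t))$.

If $t=\phi(t)$, then
\[
W_{J'}(t)-W_J(t)=8dM\!\sum_{\langle kl\rangle\subset D'}\!\eta_k\eta_l\,t_k\cdot t_l
+\eta_i\eta_{i^*}(J'_{ii^*}-J_{ii^*})
+\sum_{k\in\mathcal N}\delta_k(t_i-\eta_i\eta_{k'}t_{k'})\cdot t_k .
\]
If every term of the first sum equals $1$, then $\eta_kt_k$ is constant on $D_2(z)$ and the last sum vanishes. The difference then equals $\Delta=W_{J'}(s)-W_J(s)$. Otherwise the first part loses at least $8dM$, while the last sum is at most $4M(2d-1)$. So in all cases
\[
W_{J'}(t)\leq W_J(\phi(t))+\Delta .
\]
Since $\phi$ is $2n$-to-one, the partition functions satisfy $Z_{J'}\leq2ne^{\beta\Delta}Z_J$. The Gibbs probability of $s$ therefore drops by at most a factor $2n$.

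\emph{Change of variables.} For fixed $s$, the signs $\delta_k$ depend on $J$ only through the sign of $J_{ij}$, which is unchanged. The map $J\mapsto J'$ is thus injective, with Jacobian of modulus $T/2M$. It changes boundedly many couplings, and their old and new values lie in a fixed compact interval. The disorder density therefore changes by a bounded factor.

Apply the map successively in the disjoint balls, integrate over $J$, and sum over $s$. Each ball costs a factor at most $C\beta$.
\end{proof}

\begin{proposition}
Let $\mathcal F(R)$ be the number of fronts in $R$. For $\beta\geq Mh_0$ and every set $R$,
\begin{equation}\label{front}
\E\langle e^{cT\mathcal F(R)}\rangle\leq e^{CT^2|R|}.
\end{equation}
\end{proposition}

\begin{proof}
By H\"older's inequality we may assume that $R$ lies in one residue class modulo $7$, so that its balls $D_3(z)$ are disjoint. Let $R'=\bigcup_{z\in R}D_2(z)$. Expanding over subsets of $R$ and using Lemma 4,
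\[
\E\langle(1+\lambda)^{\mathcal F(R)}\rangle
=\sum_{U\subset R}\lambda^{|U|}\,\Prob(\text{every $z\in U$ is a front})
\leq\E\langle(1+C\beta\lambda)^{\mathcal A(R')}\rangle .
\]
Choose $\lambda=(e^\theta-1)T/C$ and apply Lemma 3.
\end{proof}

\section{Results: Nematic Long-Range Order on the Cubic Lattice}

\begin{theorem}
Let $d\geq3$, $n\geq3$, and $H=0$. There are $C,\beta_0<\infty$, depending only on $d,n,\rho$, such that the following holds for $\beta\geq\beta_0$. For every cube $\Lambda$, and all sites $i,j$ at distance at least $3\beta^{2/3}$ from its boundary,
\begin{equation}\label{main}
\Prob(a_i\neq a_j)\leq CT^{1/3}.
\end{equation}
In particular $\E G_{ij}\geq1-CT^{1/3}$ at all separations. For almost every realization of the couplings on $\mathbb Z^d$, the Gibbs state is not unique.
\end{theorem}

The proof uses two geometric facts about a box in $\mathbb Z^d$, $d\geq2$. A set is $*$-connected if it is connected by steps of sup-norm $1$.

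(G1) Let $S$ be connected and $y\notin S$. The sites outside $S$ that are adjacent to $S$, and are joined to $y$ in the complement of $S$, form a $*$-connected set \cite[Lemma 2]{Timar}. Every path from $S$ to $y$ meets this set.

(G2) Removing a sub-box that is strictly shorter in every direction leaves a connected set. Indeed, the remainder is a union of full coordinate sections, there is at least one in each direction, and sections in different directions intersect.

\begin{proof}
Put
\[
r=\lceil\ln\beta\rceil,\qquad \ell=\lceil\beta^{1/(6d)}\rceil,\qquad m=\lceil\beta^{2/3}/\ell\rceil,\qquad L=m\ell .
\]
Choose a cube $\Lambda'\subset\Lambda$ that contains $i,j$, stays at distance at least $4$ from the boundary, and is tiled by \emph{blocks} of side $L$. Tile each block by $m^d$ \emph{cells} of side $\ell$. Throughout, $\beta$ is large.

\emph{Step 1: Seeds.} Let $N_0$ be the number of bonds leaving $D_2(z)$. Call $z$ a \emph{seed} if the couplings inside $D_2(z)$ lie in $[2N_0+1,2N_0+2]$, and those leaving it lie in $[1/2,1]$. This has a fixed positive probability. For $M\geq2N_0+2$, seeds are regular.

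Fix the spins outside $D_2(z)$ at a seed. Any nonconstant configuration inside has a value of $W_J$ lower by at least $1$ than a constant one. The conditional probability that the seed is not pure is thus at most $Ce^{-\beta}$.

\emph{Step 2: Cells.} For a cell $Q$, let $\hat Q$ be the union of $Q$ and its $*$-neighboring cells. Call $Q$ \emph{sound} if
\begin{itemize}
\item[(i)] $\hat Q$ contains no $*$-connected set of $r$ irregular sites, and
\item[(ii)] $Q$ contains a straight segment of $r+1$ regular sites that begins at a seed.
\end{itemize}
Let $\delta$ be the probability that a site is irregular. It tends to $0$ as $M\to\infty$.

At most $C_d^r$ $*$-connected sets of $r$ sites contain a given site, where $C_d$ depends only on $d$. Each such set has at least $r/7^d$ sites with disjoint balls $D_3$. So (i) fails with probability at most $(3\ell)^d(C_d\delta^{1/7^d})^r$.

The cell contains at least $c(\ell/r)^d\geq c\beta^{1/6}r^{-d}$ disjoint cubes of side $r+7$. Each independently supplies a segment as in (ii) with probability at least $c(1-\delta)^r$. For small $\delta$ this is at least $c\beta^{-1/12}$.

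Put $w=2\cdot5^d$. By these estimates we can now fix $M$ so that a cell is unsound with probability at most $T^{d+w+1}$.

In a sound cell, let $z_Q$ be the first seed as in (ii), in a fixed ordering. In any other cell, let $z_Q$ be a fixed corner. The \emph{color} of $Q$ is the axis at $z_Q$. Call $Q$ \emph{faulty} if it is unsound or $z_Q$ is not pure.

If $Q,Q'$ are adjacent and sound, a path of regular sites joins $z_Q$ to $z_{Q'}$ in $\hat Q$. If not, (G1) gives a $*$-connected set of irregular sites separating the two segments in $\hat Q$. By (i), this set fits in a box with fewer than $r$ sites per side. Both segments have sites outside that box, which contradicts (G2).

Suppose also that neither cell is faulty and that their colors differ. Follow the path from $z_Q$. If a regular pure site is not a front, its neighbors are pure with the same axis. Hence the path contains a front. Any given front arises in this way from boundedly many pairs of cells.

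\emph{Step 3: Blocks.} Give each block its most frequent cell color, breaking ties by a fixed rule. Call a block \emph{bad} if an adjacent block has a different color.

Let $B,B'$ be adjacent blocks of different colors. There are at least $(m^d/n)^2$ pairs consisting of a cell of $B$ and a cell of $B'$, each with the color of its block. Join each pair by the path of cells that changes the coordinates in order. Each path crosses a pair of adjacent cells of different colors. A given adjacent pair lies on at most $(2m)^{d+1}$ paths. So there are at least $cm^{d-1}$ such adjacent pairs.

By Step 2, a bad block $B$ is therefore of at least one of two types.
\begin{itemize}
\item[I.] There is a faulty cell in $B$ or in an adjacent block.
\item[II.] There are at least $cm^{d-1}$ fronts within sup-distance $2L$ of $B$.
\end{itemize}

Take $k$ blocks in one residue class modulo $5$ of the block lattice. Their $2L$-neighborhoods are disjoint. Use independence of the couplings, and successive conditioning on the spins as in Step 1. All $k$ blocks are of type I with probability at most
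\[
\big[C\beta^d(T^{d+w+1}+e^{-\beta})\big]^k\leq T^{wk}.
\]
By (\ref{front}) and Markov's inequality, all are of type II with probability at most
\[
\exp\big[-k(cTm^{d-1}-CT^2L^d)\big].
\]
Our choice of scales gives
\[
Tm^{d-1}\geq c\beta^{-1/6}\,TL^{d-1},\qquad
T^2L^d\leq2\beta^{-1/3}\,TL^{d-1},\qquad
TL^{d-1}\geq\beta^{1/3}.
\]
The last inequality is where $d\geq3$ is used. The type II probability is thus at most $e^{-ck\beta^{1/6}}\leq T^{wk}$.

Now take any $k$ blocks. At least $k/5^d$ of them lie in one residue class. If all are bad, at least half of that class have a common type. Summing over the type and the subset,
\begin{equation}\label{peierls}
\Prob(\text{$k$ given blocks are all bad})\leq2(2T)^k .
\end{equation}

\emph{Step 4: Peierls sum.} Suppose the blocks $B_i\ni i$ and $B_j\ni j$ have different colors. Apply (G1) to the connected set of blocks of the same color containing $B_i$. This gives a $*$-connected set of bad blocks that meets every path from $B_i$ to $B_j$. If it has $k$ blocks, then by (G2) it lies within sup-distance $k$ of $B_i$ or of $B_j$. There are at most $2(2k+1)^dC_d^k$ such sets. Summing (\ref{peierls}) over $k\geq1$, the two colors differ with probability at most $CT$.

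It remains to compare $a_i$ with the color of $B_i$. Suppose a given cell of $B_i$ has a color other than $a_i$. Then there is a cut bond in that cell, or on a fixed path of length at most $dL$ from $i$ to it. By (\ref{one}), this has probability at most $CT(L+\ell^d)\leq CT^{1/3}$. If $B_i$ has a color other than $a_i$, at least half of its cells do. Markov's inequality bounds this probability by $CT^{1/3}$. The same holds for $j$, which proves (\ref{main}).

\emph{Step 5: Nonuniqueness.} Suppose the Gibbs state is almost surely unique. It is then the limit of the free-boundary states, is invariant under permutations of the axes, and has trivial tail. Hence $\Prob(a_i=a_j)\to1/n$ as $|i-j|\to\infty$, contradicting (\ref{main}) for large $\beta$. Uniqueness is a translation-invariant event of the couplings, so its probability is zero.
\end{proof}

\section{Results: An Axial Field Locks the Nematic Axis}

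\begin{theorem}
Let $d\geq3$, $n\geq3$, and $H\neq0$. There are $C,\beta_0<\infty$, depending only on $d,n,\rho,H$, such that for $\beta\geq\beta_0$,
\[
\limsup_{|\Lambda|\to\infty}\frac1{|\Lambda|}\sum_{i\in\Lambda}\Prob(a_i\neq n)\leq CT^{1/2}\ln\beta .
\]
\end{theorem}

\begin{proof}
Fix $M$ so that a site is regular with probability at least $1/2$. Call $z$ \emph{transverse} if it is regular and pure and $a_z\neq n$.

Repeat the proof of Lemma 4 with $i=z+(1,1,0,\dots)$, adding $|H|$ inside the bracket in operation 3. The field vector $Hu_n$ takes the place of $J_{ij}s_j$ as the one prescribed foreign contribution. The comparison of Gibbs probabilities is unchanged, because (\ref{tied}) includes the field. For $\beta\min(|H|,1/M)\geq h_0$ this gives
\begin{equation}\label{trans}
\Prob(z\text{ is transverse})\leq C\beta\,\Prob(i\text{ is active}).
\end{equation}

Let $R$ be a residue class modulo $3$ in the interior of $\Lambda$. Define $\mathcal T$, $\mathcal K$, and $\mu'$ as in Lemma 3. The weight of $\mu'$ is still paired, and (\ref{tilt}) still holds. Now $\kappa(h_i)=0$ if all neighbors of $i$ have axis $n$.

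Put $L=\lceil\beta^{1/2}\rceil$. Choose a set $O$ of at most $C|\Lambda|L^{-d}$ sites outside $R$, such that every site is within distance $CL$ of $O$. Let $\Pi$ be the event that all sites of $O$ have axis $n$.

For any paired weight and any $a<n$, the probability of $a_o=n$ minus that of $a_o=a$ is the average of $\mathbf 1(o\in A)\langle\sigma_o\rangle_\alpha^2$, which is nonnegative. So $a_o=n$ has probability at least $1/n$. Conditioning on $a_o=n$ keeps the weight paired. Successive conditioning thus gives $\mu'(\Pi)\geq n^{-|O|}$.

By (\ref{tilt}) and two uses of Jensen's inequality,
\[
\kappa_0\langle\mathcal A(R)\rangle\leq-\ln\mu'(e^{-\mathcal K})
\leq|O|\ln n+K\sum_{i\in\mathcal T}\sum_{k\sim i}\mu'(a_k\neq n\mid\Pi).
\]
Join each $k$ to $O$ by a fixed path of length at most $CL$ that avoids $R$, using the shells as detours. On $\Pi$, $a_k\neq n$ forces a cut bond on this path. Given the couplings incident to $R$, Eq.~(\ref{one}) bounds the mean of each term by $CTL$. Since $\E|\mathcal T|\leq CT|\Lambda|$,
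\[
\E\langle\mathcal A(R)\rangle\leq C|\Lambda|(L^{-d}+T^2L)\leq C|\Lambda|T^{3/2}.
\]
Sum over the residue classes and use (\ref{trans}). The expected number of transverse sites is at most $C|\Lambda|T^{1/2}$.

Finally, starting from any site away from the boundary, take $\lceil\log_2\beta\rceil$ sites spaced $7$ apart along a coordinate line. With probability at least $1-T$, one of them is regular. By (\ref{one}), with probability at least $1-CT\ln\beta$ there is no cut bond on the segment or in their balls $D_2$. On these two events, if the starting spin is off axis $n$, one of these sites is transverse. Averaging over the starting site proves the theorem.
\end{proof}

Theorem 2 bears on the phase diagrams of Ref.~\cite{Fields}. For the $n=3$ antiferromagnet in a weak axial field, that work reports a low-temperature sink in which orders along the three axes have equal weight. On the cubic lattice this equal weighting fails at every fixed $H\neq0$ once $T$ is low enough. This holds for all the densities considered here, however narrowly they are peaked at an antiferromagnetic value.

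For $n=2$, Eq.~(\ref{rep}) also explains a feature of the planar-diagonal field $H(u_1+u_2)$. This field couples only to $\sigma$. The variable $\tau_i=s_i\cdot(u_2-u_1)$, which distinguishes the two axes, is a zero-field Ising system with couplings $J_{ij}/2$. The temperature at which $\tau$ orders is therefore exactly independent of $H$, on every lattice. This accounts for the field-independent $n=2$ boundaries of Ref.~\cite{Fields}.

\section{Conclusions}

Nematic order in the cubic-spin spin glass is not an artifact of the Migdal-Kadanoff approximation. It occurs on $\mathbb Z^d$ at low temperature for all $d\geq3$ and $n\geq3$, including for symmetric Gaussian couplings. A uniform axial field locks the nematic axis at low temperature. The threshold $n=3$ seen in the renormalization-group calculations appears here as the positivity of $2n-4$, the number of spin states outside a given plane.

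Several questions remain. The proof does not decide whether the ordered phase also has spin-glass order. It therefore does not establish the purely nematic temperature window found in Ref.~\cite{Artun}, although Proposition 1 excludes the opposite sequence of transitions. Unbroadened $\pm J$ couplings fall outside Lemma 1. Planar-diagonal and body-diagonal fields destroy the pairing of the weight, so their phases for $n\geq3$ are not established here on the cubic lattice.

\end{document}
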